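# Integral Menger curvature at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolasiński proved that an $m$-dimensional set in $\mathbb R^n$ with finite integral Menger $p$-energy, $p>m(m+2)$, is a $C^{1,\alpha}$ manifold, under a priori density and flatness assumptions. We replace these assumptions by a topological one, satisfied by every closed topological manifold, and we reach the scale-invariant exponent $p=m(m+2)$. At that exponent, a set of finite energy is locally flattened by ambient bi-Lipschitz maps with constants arbitrarily close to $1$. Finite energy is equivalent to the existence of bi-Lipschitz charts in a critical Sobolev space. This answers a question of David and Vellis. The main tool is a bi-Lipschitz Reifenberg theorem that needs no square-summability of the flatness numbers.

## 1. Introduction

Fix $1\le m<n$ and put $k=n-m$. Balls are open, and "plane" means affine $m$-plane. Define
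$$\mathcal K(x_1,\dots,x_{m+2})=\frac{\mathcal H^{m+1}(\operatorname{conv}\{x_1,\dots,x_{m+2}\})}{\operatorname{diam}\{x_1,\dots,x_{m+2}\}^{m+2}},$$
with value $0$ if all the points coincide. For a Borel set $X\subset\mathbb R^n$ and $1\le l\le m+2$, let
$$\mathcal K_X(x_1,\dots,x_l)=\sup_{x_{l+1},\dots,x_{m+2}\in X}\mathcal K(x_1,\dots,x_{m+2}),\qquad \mathcal E_p^l(X)=\int_{X^l}\mathcal K_X^p\,d(\mathcal H^m)^l .$$
The case $l=m+2$, with no supremum, is the integral Menger curvature of [K1]. We do not assume that $X$ has $\sigma$-finite measure. The integral means the supremum of the integrals over $F^l$, where $F\subset X$ is Borel and $\mathcal H^m(F)<\infty$. Dilation by $\lambda$ multiplies the energy by $\lambda^{ml-p}$, so the critical exponent is $p=ml$.

For a closed set $\Sigma$ and $x\in\Sigma$, put
$$\beta(x,r)=\frac1r\inf_P\sup_{y\in\Sigma\cap\bar B(x,r)}\operatorname{dist}(y,P),\qquad \theta(x,r)=\frac1r\inf_P d_H\big(\Sigma\cap\bar B(x,r),P\cap\bar B(x,r)\big),$$
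where $P$ runs over the planes through $x$ and $d_H$ is Hausdorff distance. A compact set is *fine* [K1] if, for some positive constants $A,M,r_0$, we have $\mathcal H^m(\Sigma\cap B(x,r))\ge Ar^m$ and $\theta(x,r)\le M\beta(x,r)$ for all $x\in\Sigma$ and $r\le r_0$.

### Previous results

- Kolasiński [K1], extending work of Strzelecki and von der Mosel on surfaces [SM1], proved that fine sets and "admissible" sets with $\mathcal E^{m+2}_p<\infty$, $p>m(m+2)$, are $C^{1,1-m(m+2)/p}$ manifolds, with charts controlled by the energy. Admissibility requires lower Ahlfors regularity, mock tangent planes, a covering by images of manifolds, and a linking condition. The paper [K2] treats all $l$ and $p>ml$.
- Blatt and Kolasiński [BK] proved that, for $l\ge2$ and $p>m(l-1)$, a compact *embedded $C^1$ manifold* has finite energy if and only if it is locally a $W^{1+s,p}$ graph, where $s=1-m(l-1)/p$. For $l=1$ and $p>m$, see [KSM].
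- David and Vellis [DV] proved $C^{1,\alpha}$ regularity above the critical exponent for compact, linearly locally contractible (LLC) topological manifolds. They note that LLC could be dropped if a certain open question on flatness had a positive answer. For $m\ge3$ they construct LLC spheres that have finite $\mathcal E_p^{m+2}$ for all $p<m(m+2)$ and are not quasisymmetric to the round sphere. They ask whether a compact LLC manifold with $\mathcal E^{m+2}_{m(m+2)}<\infty$ has local quasisymmetric, or even bi-Lipschitz, parametrizations.

For rectifiable curves and the classical Menger curvature, self-avoidance at the critical exponent is known [SSM].

### New results

Some hypothesis must exclude holes, since removing part of a set lowers its energy. Ours is purely topological.

**Definition.** A closed set $\Sigma\subset\mathbb R^n$ is *linked* if, for every ball $B$ meeting $\Sigma$, there are a closed set $\Sigma'\subset\Sigma$ and a reduced singular $(k-1)$-cycle in $B\setminus\Sigma'$ that does not bound in $\mathbb R^n\setminus\Sigma'$. Any coefficient group is allowed.

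The linked sets include all compact topological $m$-manifolds without boundary, however wildly embedded. They also include closures of arbitrary unions of such manifolds, and all admissible sets of [K1] (Lemma 3).

Write
$$\alpha=1-\frac{ml}p,\qquad s=1-\frac{m(l-1)}p,\qquad [g]_{s,p}^p=\iint\frac{|g(u)-g(v)|^p}{|u-v|^{m+sp}}\,du\,dv .$$

**Theorem A.** *Let $1\le l\le m+2$ and $ml\le p<\infty$. There are $\varepsilon_0,C>0$, depending only on $n$ and $p$, with the following property. Let $\Sigma$ be linked, $x\in\Sigma$, $r>0$ and $\mathcal E_0=\mathcal E^l_p(\Sigma\cap B(x,r))$. Suppose that*
$$\varepsilon:=(r^{p-ml}\mathcal E_0)^{1/p}\le\varepsilon_0 .$$
*Then there is a $(1+C\varepsilon)$-bi-Lipschitz homeomorphism $U$ of $\mathbb R^n$, with $U(x)=0$, such that:*

*(a) $U(\Sigma)\cap B(0,r/32)=\mathbb R^m\cap B(0,r/32)$;*

*(b) if $l\ge2$, then $f=U^{-1}|_{\mathbb R^m}$ satisfies $[Df]_{s,p}\le C\mathcal E_0^{1/p}$;*

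*(c) if $p>ml$, then $U\in C^{1,\alpha}$ and $[DU]_{C^{0,\alpha}}\le C\mathcal E_0^{1/p}$.*

**Theorem B.** *Let $ml\le p<\infty$, and let $\Sigma$ be compact and either linked or fine.*

*(a) If $\mathcal E^l_p(\Sigma)<\infty$, then $\Sigma$ is a manifold without boundary. For every $\eta>0$ it is flattened near each of its points by a $(1+\eta)$-bi-Lipschitz homeomorphism of $\mathbb R^n$.*

*(b) Let $l\ge2$. Then $\mathcal E_p^l(\Sigma)<\infty$ if and only if every point has a neighbourhood in $\Sigma$ that is the image of a ball $D\subset\mathbb R^m$ under a bi-Lipschitz map of class $W^{1+s,p}(D,\mathbb R^n)$.*

For $l=m+2$ and $p=m(m+2)$, this answers the question of [DV] in its bi-Lipschitz form, and without the LLC hypothesis. For $p>ml$, Theorem A gives $C^{1,\alpha}$ charts of size comparable to $\mathcal E_p^l(\Sigma)^{-1/(p-ml)}$. Thus the main theorem of [K1] needs no assumption of Ahlfors regularity or tangent planes, and LLC can be dropped from the regularity theorem of [DV].

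Section 6 shows that the range $p\ge ml$ is optimal. It also shows that for $p=ml$ and $l\ge2$, a linked set of finite energy need not be $C^1$, or even locally a Lipschitz graph.

The bi-Lipschitz Reifenberg theorems of Toro [T2] and David–Toro [DT] require bounds on sums such as $\sum_j\beta(x,2^{-j})^2$. This sum can diverge when the critical energy is finite (Section 6). Our construction gives a different criterion.

**Theorem C.** *Let $1\le p<\infty$. There are $\varepsilon_0,C>0$, depending only on $n$ and $p$, with the following property. Let $\Sigma$ be closed, $0\in\Sigma$, and let $\tau$ be a Borel measure with $\tau(\mathbb R^n)\le\varepsilon^p\le\varepsilon_0^p$. Suppose that*
$$\theta(x,r)^p\le\tau(B(x,r))\qquad\text{whenever }x\in\Sigma,\ B(x,r)\subset B(0,R).$$
*Then a $(1+C\varepsilon)$-bi-Lipschitz homeomorphism $U$ of $\mathbb R^n$ satisfies $U(0)=0$ and $U(\Sigma)\cap B(0,R/32)=\mathbb R^m\cap B(0,R/32)$.*

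### Method and credits

There are two main new ingredients.

1. The lower density bound comes from following, from small scales to large ones, the *proportion* of translates of a sphere that link $\Sigma$. The use of linked spheres at growing scales is due to Strzelecki and von der Mosel [SM2]; see also [K1]. Averaging over translates lets us ignore parts of $\Sigma$ of small measure.
2. We glue local flattening maps by partitions of unity, in the tradition of [Re, CC, DT], but we choose the nets greedily according to the energy. A gluing step then distorts the metric near a point only if the energy around that point halves within a bounded number of scales.

The second step was motivated by the Bourgain–Brezis theorem [BB], where a data-dependent choice turns a critical Sobolev bound into an $L^\infty$ bound. The parametrizations of surfaces with second fundamental form in $L^2$ [T1, MS] are two-dimensional analogues of our conclusion. The selection of planes in Lemma 1 follows [Le, LW, Me], and the "if" part of Theorem B(b) follows [BK].

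**Conventions.** Until Section 6 we assume $p\ge ml$ and write $\mathcal E=\mathcal E^l_p$. Constants $c,C$ depend only on $n,p$ unless stated otherwise. The volume of the unit ball of $\mathbb R^d$ is $\omega_d$.

We use three standard facts [Ma, Theorems 6.2, 7.7, 8.13].

- A set of finite $\mathcal H^m$-measure has upper density at most $1$ at almost all of its points.
- Such a set meets almost every translate of a given $k$-dimensional subspace in a finite set.
- The $\mathcal H^m$-measure of a Borel set is the supremum of the measures of its compact subsets of finite measure.

We also use Reifenberg's theorem [Re]: if $\theta(y,t)\le\delta(n)$ for all $y\in\Sigma$ near $x$ and all $t\le t_0$, then $\Sigma$ is a topological $m$-manifold near $x$.

## 2. Approximating planes and the upper density bound

We first note that
$$\mathcal E(X)<\infty\quad\Longrightarrow\quad \sup_y\mathcal E(X\cap B(y,t))\to0\quad(t\to0).\tag{1}$$
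Indeed, choose $F\subset X$ of finite measure with $\int_{F^l}\mathcal K_X^p>\mathcal E(X)-\eta$. For any other $F'\subset X$ of finite measure, the integral over $(F\cup F')^l\setminus F^l$ is at most $\eta$. Hence $\mathcal E(X\cap B)\le\eta+\int_{(F\cap B)^l}\mathcal K_X^p$. The last integral tends to zero uniformly with the radius of $B$, because $\mathcal H^m|_F$ is finite and has no atoms.

Call $(x_1,\dots,x_{m+1})$ *$\rho$-spread* if $\operatorname{dist}(x_{i+1},\operatorname{aff}\{x_1,\dots,x_i\})\ge\rho$ for $1\le i\le m$. We need the following elementary fact.

**(R)** *Suppose a $cr$-spread tuple in $B(x,r)$ has all its points within $br$ of each of two planes $P,P'$. Then an isometry $A$ of $\mathbb R^n$ satisfies*
$$A(P)=P',\qquad |A(x)-x|\le Cbr,\qquad\|DA-I\|\le Cb,\tag{2}$$
*where $C=C(n,c)$.*

To see this, note that every unit vector in the span of the $x_i-x_1$ is a combination of the vectors $(x_i-x_1)/r$ with bounded coefficients. So this span makes principal angles at most $Cb$ with both planes, and the principal angles between $P$ and $P'$ are at most $Cb$. Rotating through them gives an orthogonal map $R$, with $\|R-I\|\le Cb$, that takes the direction of $P$ to that of $P'$. Put $A(y)=\pi_{P'}x_1+R(y-\pi_Px_1)$, where $\pi$ denotes orthogonal projection.

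**Lemma 1.** *Let $\nu$ be a measure concentrated on $X$, with $\nu(B(y,t))\le Mt^m$ for all $y,t$. Let $B=B(x,r)$ satisfy $\nu(B)\ge ar^m$, where $a>0$. The following hold with constants depending also on $a$ and $M$.*

*(a) There is a plane $P$ with*
$$r^{-m-p}\int_B\operatorname{dist}(y,P)^p\,d\nu\le Cr^{p-ml}\int_T\mathcal K_X^p\,d\nu^l,$$
*where $T=\{(x_1,\dots,x_l)\in B^l:|x_1-x_2|\ge cr\}$ if $l\ge2$, and $T=B$ if $l=1$.*

*(b) If $r^{-m-p}\int_B(\operatorname{dist}(y,P)^p+\operatorname{dist}(y,P')^p)\,d\nu\le b^p$ for two planes $P,P'$, then some isometry satisfies (2).*

*Proof.* Rescale so that $r=1$. Within $B$, the $c$-neighbourhood of an affine subspace of dimension at most $m-1$ is covered by $Cc^{1-m}$ balls of radius $2c$. Its measure is therefore at most $CMc\le a/2$, if $c$ is small. Choosing points successively, we see that the set $G\subset B^{m+1}$ of $c$-spread tuples has $\nu^{m+1}(G)\ge(a/2)^{m+1}$.

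On $G\times B$ we have
$$\operatorname{dist}(x_{m+2},\operatorname{aff}\{x_1,\dots,x_{m+1}\})\le C\mathcal K(x_1,\dots,x_{m+2}).$$
Also $\int_{G\times B}\mathcal K^p\,d\nu^{m+2}\le M^{m+2-l}\int_T\mathcal K_X^p\,d\nu^l$. Averaging over $G$ proves (a).

For (b), averaging over $G$ gives a spread tuple whose points are all within $Cb$ of both planes. Apply (R). ∎

The next lemma needs no structural hypothesis.

**Lemma 2.** *There are $\varepsilon_1,M>0$ with the following property. If a Borel set $X$ lies in a ball of radius $r$ and $r^{p-ml}\mathcal E(X)\le\varepsilon_1$, then $\mathcal H^m(X\cap B(y,t))\le Mt^m$ for all $y,t$.*

*Proof.* Write $\mathcal I(\nu)=\int\mathcal K_X^p\,d\nu^l$.

*Claim.* Let $0<\eta\le\frac12$. Let $\nu$ be concentrated on the intersection of $X$ with a ball of radius $t$, and satisfy $\nu(B(y,\rho))\le\rho^m$ for all $y,\rho$. Suppose that its mass is $dt^m$ with $d\ge\frac12$, and that $t^{p-ml}\mathcal I(\nu)\le\eta^{2p+1}$. Then some ball $B'$ of radius $\eta t$ satisfies
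$$\nu(B')\ge(d-C\eta)(\eta t)^m,\qquad \mathcal I(\nu|_{B'})\le2^{-2p-1}\mathcal I(\nu).$$

To prove this, take $t=1$. Lemma 1(a) and Chebyshev's inequality give a plane $P$ with $\nu\{\operatorname{dist}(\cdot,P)>\eta^2\}\le C\eta$. For $z\in P$ let $g(z)=\eta^{-m}\nu(B(z,\eta))$. Then $g\le1$, and $g$ vanishes outside a disc of radius $1+\eta$. By Fubini's theorem,
$$\int_Pg\ge\omega_m(1-\eta^2)^{m/2}(d-C\eta),\qquad\int_P\mathcal I(\nu|_{B(z,\eta)})\,dz\le\omega_m\eta^m\mathcal I(\nu).$$
By the second inequality, the points $z$ with $\mathcal I(\nu|_{B(z,\eta)})>2^{-2p-1}\mathcal I(\nu)$ form a set of measure at most $C\eta^m$. By the first, some $z$ outside this set has $g(z)\ge d-C\eta$. This proves the claim.

Let $M=\max(1,2^{m+3}\omega_m)$, and suppose the lemma's conclusion fails. Then it fails for some $F\subset X$ of finite measure. By the upper density theorem we may discard a small part of $F$, so that the conclusion still fails and, for some $t_0>0$,
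$$\mathcal H^m(F\cap B(y,t))\le2^{m+1}\omega_mt^m\qquad(y\in\mathbb R^n,\ t\le t_0).$$
Hence $\Lambda=\sup_{y,t}t^{-m}\mathcal H^m(F\cap B(y,t))$ lies in $(M,\infty)$. Put $\nu=\Lambda^{-1}\mathcal H^m|_F$. The ratios $t^{-m}\nu(B(y,t))$ are all at most $1$, and are at most $\frac14$ when $t\le t_0$. One of them, with $t\le r$, is at least $\frac34$. Moreover $\mathcal I(\nu)\le\mathcal E(X)$.

Choose $\eta_0\le\frac12$ with $2C\eta_0\le\frac14$, and let $\varepsilon_1=\eta_0^{2p+1}$. Start from the ball with ratio at least $\frac34$. Apply the claim with $\eta=\eta_0,\eta_0/2,\eta_0/4,\dots$, each time restricting the measure to the current ball. This produces arbitrarily small balls with ratio at least $\frac12$, a contradiction. ∎

## 3. Linking and the lower density bound

**Lemma 3.** *Compact topological $m$-manifolds without boundary in $\mathbb R^n$ are linked. So are the admissible sets of [K1], and closures of unions of linked sets.*

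*Proof.* The last assertion is immediate from the definition. So for the first we may assume that the manifold $N$ is connected. Let $B$ meet $N$, and use $\mathbb Z_2$ coefficients. By Alexander duality,
$$\tilde H_{k-1}(\mathbb R^n\setminus N)\cong\check H^m(N)=\mathbb Z_2,\qquad \tilde H_{k-1}\big((\mathbb R^n\setminus N)\cup B\big)\cong\check H^m(N\setminus B)=0 .$$
The last group vanishes because $N\setminus B$ is a proper closed subset of $N$. By the Mayer–Vietoris sequence, $\tilde H_{k-1}(B\setminus N)\to\tilde H_{k-1}(\mathbb R^n\setminus N)$ is onto.

An admissible set has, by definition, a dense set of points $x$ with the following property. Some round $k$-disc centred at $x$ meets $\Sigma$ only at $x$, and its boundary has mod $2$ linking number $1$ with a map of a closed $m$-manifold into $\Sigma$. The small concentric spheres in these discs are the required cycles. ∎

For a $k$-dimensional linear subspace $V$, let $S_V(v,t)=\{v+\xi:\xi\in V,\ |\xi|=t\}$. Call this sphere *essential* if it misses $\Sigma$ and its inclusion into $\mathbb R^n\setminus\Sigma$ is not null-homotopic. This is an open condition on $v$. Define
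$$q(x,r)=\sup_V\frac{|\{v\in B(x,r):S_V(v,10r)\text{ is essential}\}|}{|B(x,r)|},\qquad e(x,r)=r^{p-ml}\mathcal E(\Sigma\cap B(x,r)).$$
The quantity $e$ is monotone under inclusion of balls. The disc spanning an essential sphere meets $\Sigma$. Projecting onto $V^\perp$ and using Fubini's theorem, we obtain
$$\mathcal H^m(\Sigma\cap B(x,11r))\ge c\,q(x,r)\,r^m.\tag{3}$$

We also need a fact about translates. Let $Q$ be a compact $k$-dimensional polyhedron or smooth manifold, possibly with boundary, and let $h:Q\to\mathbb R^n$ be $L$-Lipschitz. Then
$$|\{v:(h(Q)+v)\cap F\ne\emptyset\}|\le C(n,Q,L)\,\mathcal H^m(F).\tag{4}$$
Indeed, for $d\le1$ the set $h(Q)$ is covered by $Cd^{-k}$ balls of radius $d$. So the translations for which it meets a given set of diameter $d$ have measure at most $Cd^{n-k}=Cd^m$. Sum over a covering of $F$. The same argument shows that the left side of (4) is zero if $\dim Q=k-1$ and $\mathcal H^m(F)<\infty$.

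**Lemma 4.** *Let $\Sigma$ be linked, and let $B$ be a ball meeting $\Sigma$ with $\mathcal H^m(\Sigma\cap B)<\infty$. Then there is $\gamma>0$ such that $q(y,t)>\gamma$ for some pairs $(y,t)$ with $y\in\Sigma\cap B$ and $t$ arbitrarily small.*

*Proof.* Take $\Sigma'$ and a cycle $\Gamma$ as in the definition. Since $B\setminus\Sigma'$ is open, we may take $\Gamma$ polyhedral. Coning from a generic point of $B$ gives $\Gamma=\partial\sum_ig_i\Delta_i$, a finite sum with nondegenerate $k$-simplices $\Delta_i\subset B$. Let $V_i$ be the direction of $\Delta_i$.

For almost every small $v$, each $\Delta_i+v$ lies in $B$, meets $\Sigma$ in a finite set, and has boundary disjoint from $\Sigma$. The cycle $\Gamma+v$ does not bound in $\mathbb R^n\setminus\Sigma'$, so it does not bound in $\mathbb R^n\setminus\Sigma$. In the latter set it is homologous to a combination of small round spheres in the simplices $\Delta_i+v$, centred at the intersection points. One of these spheres must be essential. Thus, for some $i$ and some integer $N$, the simplex $\Delta_i+v$ meets
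$$Y_{i,N}=\{y\in\Sigma\cap B: S_{V_i}(y,t)\text{ is essential for all }0<t\le1/N\}.$$
There are countably many such sets. Hence for one of them, say $Y$ with direction $V$, the projection $\pi Y$ onto $V^\perp$ has outer measure $|\pi Y|^*>0$.

Since $\mathcal H^m(Y)<\infty$, there is $H<\infty$ such that, for every $\delta>0$, we can cover $Y$ by balls $B(y_j,t_j)$ with $y_j\in Y$, $t_j<\delta$ and $\sum t_j^m\le H$. Take $\delta<1/(21N)$. For some $j$,
$$|\pi(Y\cap B(y_j,t_j))|^*\ge H^{-1}|\pi Y|^*\,t_j^m .$$
Let $y\in Y\cap B(y_j,t_j)$, and let $u\in V$ with $|u|<t_j$. The sphere $S_V(y+u,20t_j)$ can be translated to $S_V(y,20t_j)$ within the punctured disc of radius $1/N$ about $y$ in $y+V$. That punctured disc misses $\Sigma$, so the sphere is essential. Fubini's theorem now gives $q(y_j,2t_j)\ge cH^{-1}|\pi Y|^*$, a bound independent of $\delta$. ∎

We have no control on $\gamma$. The next lemma improves any positive proportion to a universal one.

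**Lemma 5.** *For every $\gamma>0$ there is $\varepsilon(\gamma)>0$ such that, for every closed set $\Sigma$ and all $x,r$,*
$$q(x,r)>\gamma,\quad e(x,40r)\le\varepsilon(\gamma)\quad\Longrightarrow\quad q(x,2r)>\tfrac12 .$$

*Proof.* Suppose not. After similarities, there are closed sets $\Sigma_i$ with $e(0,40)\to0$ and $q(0,2)\le\frac12$, for which one fixed subspace $V$ witnesses $q(0,1)>\gamma$.

Let $\mu_i=\mathcal H^m|_{\Sigma_i\cap B(0,40)}$. By (3), $\mu_i(B(0,11))\ge c\gamma$. Lemmas 2 and 1(a) give planes $P_i$ with $\int\operatorname{dist}(y,P_i)^p\,d\mu_i\to0$. Along a subsequence $P_i\to P$, where $\operatorname{dist}(0,P)\le11$. Thus
$$\mathcal H^m(\Sigma_i\cap K)\to0\quad\text{for every compact }K\subset\Omega:=B(0,40)\setminus P.$$
This has the following consequence.

(∗) *Let $\sigma_0,\sigma_1:S^{k-1}\to\Omega$ be Lipschitz and homotopic in $\Omega$. Then there is $\rho>0$ such that $\sigma_0+u_0$ and $\sigma_1+u_1$ are homotopic maps into $\mathbb R^n\setminus\Sigma_i$, for all $(u_0,u_1)\in B(0,\rho)^2$ outside a set whose measure tends to $0$.*

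Indeed, take a Lipschitz homotopy $h$ in $\Omega$. For small $\rho$, all the homotopies $h(\xi,t)+u_0+t(u_1-u_0)$ stay in one compact set $K\subset\Omega$. Fix $u_1-u_0$, apply (4) in the variable $u_0$ with $F=\Sigma_i\cap K$, and integrate over $u_1-u_0$.

Let $\chi_i(v)$ be the indicator that $S_V(v,10)$ is essential for $\Sigma_i$. Let $\chi_i'(v')$ be the corresponding indicator for $S_{P^\perp}(v',20)$. For almost every $v\in B(0,1)$ the sphere $S_V(v,10)$ misses $P$. Divide these $v$ into $W_0$ and $W_1$, according to whether the spanning disc misses or meets $P$.

For $v\in W_0$ the sphere is null-homotopic in $\Omega$. By (∗), $\chi_i\to0$ in measure near $v$. A countable covering gives $\int_{W_0}\chi_i\to0$. Consequently $\liminf\int_{W_1}\chi_i>0$.

Now let $v\in W_1$ and $v'\in B(0,2)$. The affine space $P\cap(v+V)$ meets the disc but not its boundary, so it is a single point $y$. In particular, $V$ projects isomorphically onto $P^\perp$. Deform $S_V(v,10)$ as follows:

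1. Shrink it within the punctured disc to a small sphere about $y$.
2. Move it parallel to $P$ onto its projection in $y+P^\perp$.
3. Expand it radially to $S_{P^\perp}(y,20)$.
4. Translate the centre along the segment from $y$ to $v'$.

In the last step the centre stays within distance $13$ of $P$, so the sphere misses $P$. The whole homotopy lies in $\Omega$, and it ends with a homeomorphism onto $S_{P^\perp}(v',20)$. By (∗) and a countable covering,
$$\int_{W_1}\chi_i\cdot\int_{B(0,2)}(1-\chi_i')\le\iint_{W_1\times B(0,2)}|\chi_i(v)-\chi_i'(v')|\,dv\,dv'\to0 .$$
Hence $\int_{B(0,2)}(1-\chi'_i)\to0$, contradicting $q(0,2)\le\frac12$. ∎

**Proposition 6.** *There are $\varepsilon_2,a>0$ such that, if $\Sigma$ is linked and $e(x_0,R)\le\varepsilon_2$, then*
$$\mathcal H^m(\Sigma\cap B(x,r))\ge ar^m\qquad\text{whenever }x\in\Sigma,\ B(x,r)\subset B(x_0,R).$$

*Proof.* Take $\varepsilon_2=\min(\varepsilon_1,\varepsilon(\frac12))$. By Lemma 2, Lemma 4 applies to $B(x,r/2)$ and gives some $\gamma>0$. By (1), we can choose $y\in B(x,r/2)$ and $t<r/80$ with $q(y,t)>\gamma$ and $e(y,40t)\le\varepsilon(\gamma)$. Lemma 5 gives $q(y,2t)>\frac12$.

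Whenever $t'\le r/80$, we have $e(y,40t')\le\varepsilon(\frac12)$. So $q(y,t')>\frac12$ implies $q(y,2t')>\frac12$. Doubling repeatedly, we reach $t'\in(r/80,r/40]$ with $q(y,t')>\frac12$. Since $B(y,11t')\subset B(x,r)$, inequality (3) finishes the proof. ∎

## 4. A Reifenberg construction with adapted nets

In this section $p\in[1,\infty)$ is arbitrary. From now on $r_j=2^{-j}$.

**Proposition 7.** *Let $E\subset\mathbb R^n$ be compact and nonempty, with $\operatorname{diam}E<1$. For $w\in E$ and $j\ge0$ let $P_j(w)$ be a plane. Assume that $P_0(w)=P_0$ is independent of $w$, and that $\sup_w\operatorname{dist}(w,P_j(w))\to0$. Suppose there are numbers $b_j(w)\ge0$, for $j\ge1$, and a Borel measure $\tau$ with $\tau(\mathbb R^n)\le\varepsilon^p$, such that:*

*(i) $b_j(w)^p\le\tau(B(w,14r_j))$;*

*(ii) for $z,w\in E$ with $|z-w|\le6r_j$, there is an isometry $A_j^{zw}$ taking $P_j(w)$ onto $P_{j-1}(z)$, with linear part $R_j^{zw}$, such that*
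$$|A_j^{zw}(w)-w|\le b_j(w)r_j,\qquad\|R_j^{zw}-I\|\le b_j(w).$$

*If $\varepsilon\le c(n,p)$, then there are $r_j$-separated sets $Z_j\subset E$ and smooth $(1+C\varepsilon)$-bi-Lipschitz diffeomorphisms $U_j$ of $\mathbb R^n$, with $U_0=\mathrm{id}$, such that*
$$|D^i(U_j-U_{j-1})|\le Cr_j^{1-i}g_j\quad(i=0,1,2),\qquad g_j:=\sum_{w\in Z_j}b_j(w)\mathbf 1_{B(w,2r_j)}.\tag{5}$$
*They converge uniformly to a $(1+C\varepsilon)$-bi-Lipschitz homeomorphism $U$ with $U(E)\subset P_0$.*

*Proof.* **Step 1: the nets.** Choose the points of $Z_j$ one at a time. Among the points of $E$ at distance at least $r_j$ from those already chosen, take one maximizing $\tau(\bar B(z,r_j/8))$. The maximum exists by upper semicontinuity, and the process stops by compactness. The set $Z_0$ is a single point $w_0$.

Fix $x\in E$ and put
$$\delta_j=\tau(B(x,18r_j))^{1/p},\qquad\mathcal J=\{j\ge1:\operatorname{dist}(x,Z_j)>r_j/4\}.$$
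The sequence $\delta_j$ is nonincreasing and bounded by $\varepsilon$. We claim that
$$\sum_{j\in\mathcal J}\delta_j\le C\varepsilon.\tag{6}$$

Let $j\in\mathcal J$, and let $z$ be the first chosen point of $Z_j$ with $|z-x|<r_j$. The point $x$ was a candidate when $z$ was chosen, so $\tau(\bar B(z,r_j/8))\ge\tau(\bar B(x,r_j/8))$. These two balls are disjoint and lie in $B(x,2r_j)$. Since $18r_{j+8}<r_j/8$,
$$\delta_{j+8}^p\le\tau(\bar B(x,r_j/8))\le\tfrac12\delta_j^p .$$
So, along the increasing enumeration of $\mathcal J$, the numbers $\delta_j^p$ at least halve every eight terms. This proves (6).

**Step 2: the maps.** Choose nonnegative functions $\phi_{j,w}\in C_c^\infty(B(w,2r_j))$, $w\in Z_j$, such that

- $\sum_w\phi_{j,w}\le1$, with equality on $\{\operatorname{dist}(\cdot,E)<r_j/2\}$;
- $\phi_{j,w}=1$ on $B(w,r_j/3)$;
- $\sum_w|D^i\phi_{j,w}|\le Cr_j^{-i}$ for $i=1,2$.

To construct them, start with a standard partition $\psi_w$ having the first and third properties. Take cutoffs $\zeta_w\in C_c^\infty(B(w,r_j/2))$ equal to $1$ on $B(w,r_j/3)$. Their supports are disjoint. Put $\phi_{j,w}=\zeta_w+(1-\sum_z\zeta_z)\psi_w$.

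For fixed $J$, define smooth maps of $\mathbb R^n$ from fine scales to coarse ones. Set $F_{J,w}=\mathrm{id}$ for $w\in Z_J$. For $1\le j\le J$ and $z\in Z_{j-1}$, set
$$F_{j-1,z}=\mathrm{id}+\sum_{w\in Z_j,\ |w-z|\le6r_j}\phi_{j,w}\cdot\big(A_j^{zw}\circ F_{j,w}-\mathrm{id}\big).\tag{7}$$
Let $U_J=F_{0,w_0}$.

Subtracting the recursions for $J$ and $J-1$ gives
$$U_J-U_{J-1}=\sum\phi_{1,w_1}\cdots\phi_{J,w_J}\;R_1^{w_0w_1}\cdots R_{J-1}^{w_{J-2}w_{J-1}}\big(A_J^{w_{J-1}w_J}-\mathrm{id}\big).$$
The sum is over chains $w_j\in Z_j$ with $|w_j-w_{j-1}|\le6r_j$. The product of the matrices $R$ is orthogonal. On $B(w_J,2r_J)$, the last factor is an affine map of size at most $3b_J(w_J)r_J$ and slope at most $b_J(w_J)$. By the Leibniz rule and $\sum_w\phi_{j,w}\le1$,
$$\sum_{w_1,\dots,w_J}|D^i(\phi_{1,w_1}\cdots\phi_{J,w_J})|\le C\Big(\sum_{j\le J}r_j^{-1}\Big)^i\le Cr_J^{-i}\qquad(i=0,1,2).$$
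This proves (5).

**Step 3: the derivative is almost orthogonal.** We show that
$$\operatorname{dist}(DU_J(y),O(n))\le C\varepsilon\qquad\text{for all }y\text{ and }J.\tag{8}$$
Fix $y$ and $J$. Let $x\in E$ be a nearest point to $y$, and use $\delta_j$ and $\mathcal J$ for this $x$.

For $j\ge1$, call $w\in Z_j$ *active* if $|y-w|<2r_j$. At level $0$, call $w_0$ active. If $z\in Z_{j-1}$ is active, then every active $w\in Z_j$ occurs in the sum (7), and the other terms vanish near $y$. An active $w\in Z_j$ satisfies $|w-x|<4r_j$, so $b_j(w)\le\delta_j$ by (i). For the rest of this step, $z$ and $w$ denote active points.

By (ii), $|A_j^{zw}(y)-y|\le3\delta_jr_j$. Downward induction in (7) gives
$$|F_{j,w}(y)-y|\le3\delta_jr_j,\qquad|A_j^{zw}(F_{j,w}(y))-y|\le6\delta_jr_j .$$
Write $L_{j,w}=DF_{j,w}(y)$. Differentiating (7), we obtain
$$\Big\|L_{j-1,z}-I-\sum_w\phi_{j,w}(y)\big(R_j^{zw}L_{j,w}-I\big)\Big\|\le C\delta_j.\tag{9}$$

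Let $j_*$ be the largest $j\in\{1,\dots,J\}$ with $|y-x|<r_j/12$, or $0$ if there is none. No level $j$ with $j_*+5<j\le J$ has active points. Since $RL-I=R(L-I)+(R-I)$, inequality (9) gives
$$\|L_{j-1,z}-I\|\le\max_w\|L_{j,w}-I\|+C\delta_j,$$
where an empty maximum is $0$. Applying this at most six times yields
$$\|L_{j_*,z}-I\|\le C\delta_{j_*}.\tag{10}$$

For $0\le j\le j_*$ put
$$d_j=\max_w\operatorname{dist}(L_{j,w},O(n)),\qquad\kappa_j=\max_{w,w'}\|L_{j,w}-L_{j,w'}\|.$$
By (10), both are at most $C\delta_{j_*}$ when $j=j_*$.

Let $1\le j\le j_*$, and suppose that $d_i\le1$ for $j\le i\le j_*$. Then $\|L_{j,w}\|\le2$ and $\sum_w\phi_{j,w}(y)=1$. So (9) and (ii) give
$$\Big\|L_{j-1,z}-\sum_w\phi_{j,w}(y)L_{j,w}\Big\|\le C\delta_j.\tag{11}$$
The convex combination in (11) does not depend on $z$. Hence $\kappa_{j-1}\le C\delta_j\le C\delta_{j-1}$, with a constant that does not grow from one level to the next. The same argument at the preceding level, or (10), gives $\kappa_j\le C\delta_j$. The convex combination is within $\kappa_j$ of each $L_{j,w}$. Therefore
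$$d_{j-1}\le d_j+C\delta_j.\tag{12}$$

If $j\notin\mathcal J$, there is no loss at all. In that case some $w\in Z_j$ satisfies $|y-w|<r_j/12+r_j/4=r_j/3$. Near $y$ we then have $\phi_{j,w}=1$, and so $F_{j-1,z}=A_j^{zw}\circ F_{j,w}$. It follows that $L_{j-1,z}=R_j^{zw}L_{j,w}$ and
$$d_{j-1}\le d_j\qquad(j\notin\mathcal J).\tag{13}$$

Combining (12), (13) and (6), we get
$$d_{j-1}\le C\varepsilon+C\sum_{i\in\mathcal J}\delta_i\le C\varepsilon .$$
For small $\varepsilon$ this is at most $1$, so the induction continues down to $d_0\le C\varepsilon$. This is (8).

**Step 4: the limit.** By (8), $U_J$ is a local diffeomorphism. It equals the identity outside a compact set, so it is proper. It is therefore a covering of $\mathbb R^n$, hence a diffeomorphism. By (8) again, it and its inverse are $(1+C\varepsilon)$-Lipschitz.

Since $g_j\le C\varepsilon$, estimate (5) shows that $U_J$ converges uniformly. The limit $U$ is $(1+C\varepsilon)$-bi-Lipschitz. Its image is closed, and open by invariance of domain, so $U$ is onto.

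Finally let $y\in E$. For active $z$, formula (7) expresses $F_{j-1,z}(y)$ as a convex combination of the points $A_j^{zw}(F_{j,w}(y))$ with $w$ active. Hence
$$\operatorname{dist}(F_{j-1,z}(y),P_{j-1}(z))\le\max_{w\text{ active}}\operatorname{dist}(F_{j,w}(y),P_j(w)).$$
Iterating gives $\operatorname{dist}(U_J(y),P_0)\le2r_J+\sup_w\operatorname{dist}(w,P_J(w))\to0$. ∎

## 5. Proofs of the theorems

### Proof of Theorem A

By scaling, take $x=0$ and $r=8$. Then $\varepsilon^p$ is comparable to $\mathcal E_0$. Put
$$X=\Sigma\cap B(0,8),\qquad\mu=\mathcal H^m|_X,\qquad E=\Sigma\cap\bar B(0,1/3).$$
By Lemma 2 and Proposition 6, Lemma 1 applies to $\mu$, with uniform constants, on every ball centred in $E$ of radius at most $4$.

Let $P_0$ be the plane given by Lemma 1(a) for $B(0,4)$. For $j\ge1$ and $w\in E$, let $P_j(w)$ be the plane it gives for $B(w,4r_j)$. The lower density bound shows that $\operatorname{dist}(w,P_j(w))\le Cr_j$. For a large constant $C_0$ define
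$$b_j(w)^p=C_0r_j^{p-ml}\int_{T_j(w)}\mathcal K_X^p\,d\mu^l,\qquad\tau(S)=C_0\int_{S\times X^{l-1}}\mathcal K_X^p\,d\mu^l .$$
Here $T_j(w)$ consists of the tuples in $B(w,14r_j)^l$ with $|x_1-x_2|\ge cr_j$, the last condition being omitted if $l=1$. Then $\tau(\mathbb R^n)\le C\varepsilon^p$, and condition (i) of Proposition 7 holds because $p\ge ml$.

To check (ii), let $|z-w|\le6r_j$. When $j=1$ we may replace $z$ by $0$. Both $B(w,4r_j)$ and $B(z,4r_{j-1})$ contain $B(w,r_j)$ and lie in $B(w,14r_j)$. So Lemma 1(b), applied on $B(w,r_j)$, gives (ii) if $C_0$ is large enough.

Proposition 7 now provides $U$. After a rigid change of coordinates in the target, $P_0=\mathbb R^m$ and $U(0)=0$. We take $\varepsilon_0$ so small that $U$ and all the $U_j$ are $\frac43$-bi-Lipschitz.

**(a)** Put $B=B(0,1/4)$. Then $U^{-1}(B)\subset B(0,1/3)$, so
$$U(\Sigma)\cap B\subset\mathbb R^m.\tag{14}$$
Suppose that some $y_0\in\mathbb R^m\cap B$ is not in $U(\Sigma)$. By Lemma 4, applied to a small ball about $0$, there is an essential sphere $S\subset U^{-1}(B)$. Since $(k-1)+m<n$, smoothing and a small generic translation deform $U|_S$, within $B\setminus U(\Sigma)$, to a map into $B\setminus\mathbb R^m$.

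The set $(B\setminus\mathbb R^m)\cup\{y_0\}$ is star-shaped about $y_0$, and it misses $U(\Sigma)$ by (14). Hence $U|_S$ is null-homotopic in $\mathbb R^n\setminus U(\Sigma)$. Applying $U^{-1}$ shows that $S$ is not essential, a contradiction.

**(b)** Let $l\ge2$, so that $0<s<1$. Put $\lambda_j^p=r_j^{ml-p}\sum_{w\in Z_j}b_j(w)^p$ for $j\geq1$, and $\lambda_j=0$ for $j\le0$. A tuple in $T_j(w)$ has $cr_j\le|x_1-x_2|\le28r_j$. So each tuple belongs to boundedly many of the sets $T_j(w)$ with $j\ge1$ and $w\in Z_j$. Thus
$$\sum_j\lambda_j^p\le C\varepsilon^p.\tag{15}$$
The balls $B(w,2r_j)$, $w\in Z_j$, have bounded overlap, and $sp=m+p-ml$. Therefore every $2$-bi-Lipschitz map $\varphi:\mathbb R^m\to\mathbb R^n$ satisfies
$$\|g_j\circ\varphi\|_{L^p}\le Cr_j^s\lambda_j.\tag{16}$$

Let $f_j=U_j^{-1}|_{\mathbb R^m}$, and let $f_j=f_0$ for $j<0$. The map $f_0$ is affine. By (5) and the formula for the second derivative of an inverse,
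$$|f-f_j|\le2|(U_j-U)\circ f|\le C\sum_{i>j}r_i\,g_i\circ f,\qquad|D^2f_j|\le C\sum_{i\le j}r_i^{-1}\,g_i\circ f_j,$$
where only $i\ge1$ occurs in the sums.

Write $\Delta_h^2f=f(\cdot+h)-2f+f(\cdot-h)$. Then
$$\|\Delta_h^2f\|_{L^p}\le4\|f-f_j\|_{L^p}+C|h|^2\|D^2f_j\|_{L^p}.$$
With (16), this gives, for every $j\in\mathbb Z$,
$$r_j^{-1-s}\sup_{|h|\le r_j}\|\Delta_h^2f\|_{L^p}\le C\sum_{i>j}2^{-(1+s)(i-j)}\lambda_i+C\sum_{i\le j}2^{-(1-s)(j-i)}\lambda_i .$$
By Young's inequality and (15), the left side has $\ell^p(\mathbb Z)$ norm at most $C\varepsilon$. This $\ell^p$ norm, added to $\|f-f_0\|_{L^p}\le C\varepsilon$, is equivalent to the norm of $f-f_0$ in $B^{1+s}_{p,p}=W^{1+s,p}$ [Tr, §§2.5.7, 2.5.12]. Hence $[Df]_{s,p}\le C\varepsilon$.

**(c)** If $p>ml$, the definition of $b_j$ gives $g_j\le C\varepsilon r_j^\alpha$, where $0<\alpha<1$. By (5), $DU_j$ converges uniformly, and
$$|DU(y)-DU(y')|\le C\varepsilon\sum_j\min\big(r_j^\alpha,\,r_j^{\alpha-1}|y-y'|\big)\le C\varepsilon|y-y'|^\alpha.\qquad∎$$

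### Proof of Theorem C

Take $R=8$ and $E=\Sigma\cap\bar B(0,1/3)$. Let $P_0$ realize $\theta(0,4)$, and for $j\ge1$ let $P_j(w)$ realize $\theta(w,4r_j)$.

Since $\theta(w,4r_j)\le\varepsilon$, the set $\Sigma\cap B(w,r_j)$ contains a $cr_j$-spread tuple. It consists of $w$ and points close to $w+\frac12r_je_i$, where $(e_i)$ is an orthonormal basis for the direction of $P_j(w)$. If $|z-w|\le6r_j$, these points lie within $Cr_j\tau(B(w,14r_j))^{1/p}$ of both $P_j(w)$ and $P_{j-1}(z)$.

By (R), Proposition 7 applies with a constant multiple of $\tau$. As before we obtain (14). By Reifenberg's theorem, $U(\Sigma)\cap B$ is a topological $m$-manifold. By invariance of domain it is open in $\mathbb R^m\cap B$. It is also relatively closed and nonempty, so it equals $\mathbb R^m\cap B$. ∎

### Proof of Theorem B

Suppose $\mathcal E(\Sigma)<\infty$. By (1), $e(x,r)\to0$ uniformly in $x$ as $r\to0$. If $\Sigma$ is linked, Theorem A gives (a) and the "only if" part of (b).

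If $\Sigma$ is fine, we show that it is linked. For small $r$, Lemmas 2 and 1(a) give a plane $P$ with
$$\int_{\Sigma\cap B(x,2r)}\operatorname{dist}(y,P)^p\,d\mathcal H^m\le C_\Sigma\, r^{m+p}e(x,2r).$$
If a point of $\Sigma\cap\bar B(x,r)$ is at distance at least $2\eta r$ from $P$, with $\eta\le1$, then the lower density bound of a fine set yields $\eta^{m+p}\le C_\Sigma\, e(x,2r)$. So $\beta(x,r)\to0$ uniformly, and hence $\theta(x,r)\to0$ uniformly. By Reifenberg's theorem $\Sigma$ is a compact manifold without boundary. By Lemma 3 it is linked.

It remains to prove the "if" part of (b). Constants may now depend on $\Sigma$. Finitely many bi-Lipschitz charts cover $\Sigma$, so $\mathcal H^m(\Sigma\cap\bar B(x,r))\le Cr^m$.

If points $x_1,\dots,x_{m+2}\in\Sigma$ have diameter in $(r/2,r]$, then
$$\mathcal K(x_1,\dots,x_{m+2})\le C\beta(x_1,r)/r.\tag{17}$$
To see this, split each $x_i-x_1$ into components tangent and normal to an optimal plane. Every nonzero term of their exterior product contains a normal component.

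Bounding the supremum in $\mathcal K_\Sigma^p$ by a sum over dyadic scales, and integrating in $x_2,\dots,x_l$, we get
$$\mathcal E(\Sigma)\le C\sum_{j\in\mathbb Z}r_j^{-sp}\int_\Sigma\beta(x,r_j)^p\,d\mathcal H^m(x).\tag{18}$$

Cover $\Sigma$ by finitely many sets $f(D')$, where $f:D\to\Sigma$ is a bi-Lipschitz $W^{1+s,p}$ chart with relatively open image and $D'\Subset D$. There are $L,\rho>0$ such that, for $u\in D'$ and $r\le\rho$, the disc $\{|v-u|<Lr\}$ lies in $D$ and its image contains $\Sigma\cap\bar B(f(u),r)$. Since $p>m$, Morrey's inequality applied to $v\mapsto f(v)-f(u)-Df(u)(v-u)$ gives, for almost every $u\in D'$,
$$\beta(f(u),r)^p\le Cr^{-m}\int_{|v-u|<Lr}|Df(v)-Df(u)|^p\,dv .$$
Summing a geometric series, the contribution of $f(D')$ to the terms of (18) with $r_j\le\rho$ is at most
$$C\iint_{D\times D}\frac{|Df(u)-Df(v)|^p}{|u-v|^{m+sp}}\,du\,dv<\infty .$$
The terms with $r_j>\rho$ have finite sum because $\beta\le1$ and $sp>0$. ∎

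## 6. Sharpness

**The exponent cannot be lowered.** For $j\ge0$ let $S_j\subset\mathbb R^{m+1}$ be the round $m$-sphere with centre $4^{-j}e_1$ and radius $4^{-j-1}$. The compact set $\Sigma=\{0\}\cup\bigcup_jS_j$ is linked by Lemma 3, and it is not a manifold.

On $\Sigma$ we have $\mathcal K(x_1,\dots,x_{m+2})\le C/\max_i|x_i|$. For points on a single sphere this follows from (17), applied to that sphere. Otherwise the diameter of the tuple is at least $c\max_i|x_i|$. Hence
$$\mathcal E_p^l(\Sigma)\le C\sum_{j\ge0}4^{j(p-ml)}<\infty\qquad\text{for every }0<p<ml .$$

**At the critical exponent, charts cannot be replaced by graphs.** Let $l\ge2$, $p=ml$ and $0<\gamma<1-1/p$. Put $\ell(t)=\log(1/t)$. Choose a smooth function $\vartheta$ on $(0,\infty)$ with $\vartheta=\ell^\gamma$ on $(0,\frac14]$ and $\vartheta=0$ on $[\frac12,\infty)$. Let $R_\vartheta$ denote rotation through the angle $\vartheta$ in the $(e_1,e_{m+1})$-plane.

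Since $t\vartheta'(t)$ is bounded, $\Phi(x)=R_{\vartheta(|x|)}x$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$, and a diffeomorphism away from $0$. Let $N$ be a smooth closed $m$-manifold that agrees with $\mathbb R^m$ in $B(0,1)$. Put $\Sigma=\Phi(N)$ and $f=\Phi|_{\mathbb R^m}$.

Near $0$,
$$Df(u)=R_{\vartheta(|u|)}|_{\mathbb R^m}+O(\ell(|u|)^{\gamma-1}),\qquad|D^2f(u)|\le C\ell(|u|)^{\gamma-1}/|u| .$$
Let $0<|v|\le|u|\le\frac18$. Use the second estimate when $|u-v|\le|u|/2$, and the first otherwise. In both cases
$$|Df(u)-Df(v)|\le C\,\ell(|u|)^{\gamma-1}\,\frac{|u-v|}{|u|}\Big(1+\log\frac{|u|}{|v|}\Big).$$
Here $m+sp=2m\le p$. So the $p$th power of the $W^{s,p}$ seminorm of $Df$ near $0$ is at most
$$C\int_{|u|<1/8}|u|^{-m}\ell(|u|)^{(\gamma-1)p}\,du<\infty .$$
By Theorem B(b), $\mathcal E_{ml}^l(\Sigma)<\infty$.

Since $\vartheta(t)\to\infty$ as $t\to0$, every line through $0$ in $\mathbb R^{m+1}$ contains nonzero points of $\Sigma$ arbitrarily near $0$. The orthogonal complement of any $m$-plane contains such a line. Thus $\Sigma$ is not a graph over any plane in any neighbourhood of $0$.

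Finally, apply (17), at scale $2r$, to the points $0$, $f(re_1/2)$, $f(re_1),\dots,f(re_m)$. Their diameter lies in $[r,2r]$, which suffices for its proof. This gives $\beta(0,2r)\ge c\,\ell(r)^{\gamma-1}$ for small $r$. When $ml>2$, and in particular for the energy of [K1], we may take $\gamma=\frac12$. Then $\sum_j\beta(0,2^{-j})^2=\infty$ although the critical energy is finite.
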